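\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\qed}{\hfill$\square$\medskip}
\newcommand{\cN}{\mathcal N}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Levinson's theorem for the matrix Schr\"odinger operator on the half line without a first moment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The half-line matrix Schr\"odinger operator is studied with an arbitrary selfadjoint boundary condition and a selfadjoint potential that is only integrable. Levinson's theorem is proved whenever the number of bound states is finite and the scattering matrix has a limit at zero energy. The threshold term is identified as a growth exponent of the zero-energy regular solution. Without the limit, one of the two inequalities in the theorem remains true, and equality can fail even if the determinant of the scattering matrix converges. The threshold term is computed for inverse-square tails with no rate imposed on the remainder. The theorem keeps its classical form when $x\int_x^\infty\|V\|\to0$, and no weaker condition on the size of $V$ suffices.
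\end{abstract}

\section{Introduction}

Our subject is the equation
\begin{equation}-\psi''+V(x)\,\psi=k^2\psi,\qquad x\in{\bf R}^+:=(0,+\infty),\tag{1.1}\end{equation}
in which the $n\times n$ matrix potential satisfies
\begin{equation}V(x)=V(x)^\dagger,\qquad \int_0^\infty dx\,\|V(x)\|<+\infty.\tag{1.2}\end{equation}
Here the dagger is the adjoint and $\|\cdot\|$ is the operator norm. At the origin we impose the general selfadjoint condition
\begin{equation}-B^\dagger\psi(0)+A^\dagger\psi'(0)=0,\qquad A^\dagger B=B^\dagger A,\qquad A^\dagger A+B^\dagger B>0.\tag{1.3}\end{equation}
Let $H$ be the resulting selfadjoint operator, $S(k)$ its scattering matrix, and $\cN$ the number of its negative eigenvalues (bound states), counted with multiplicity. The integer $n_{\rm M}+n_{\rm N}$, which counts the mixed and Neumann conditions contained in (1.3), is the rank of $A$.

Aktosun and Weder \cite[Theorem 9.3]{AW} proved that if also $\int_0^\infty dx\,x\|V(x)\|<+\infty$, then
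\begin{equation}\arg[\det S(0^+)]-\arg[\det S(+\infty)]=\pi\,(2\cN+\mu-n_{\rm M}-n_{\rm N}).\tag{1.4}\end{equation}
In their theorem $\mu$ is the number of independent bounded solutions to (1.1) and (1.3) at $k=0$. The first moment enters through the expansion of the Jost matrix at $k=0$ obtained in \cite{AKW}. Under (1.2) alone the Jost solution need not exist at $k=0$, and (1.4) with an integer $\mu$ is false already for inverse-square tails.

Our first goal is to find and prove the form of (1.4) that needs no decay beyond (1.2). Let $\Phi$ be the solution to (1.1) at $k=0$ with $\Phi(0)=A$ and $\Phi'(0)=B$, and put
\begin{equation}G(x):=\int_0^x dy\,\Phi(y)^\dagger\Phi(y),\qquad \Lambda(x):=G(x)^{-1}-\lim_{y\to+\infty}G(y)^{-1},\tag{1.5}\end{equation}
\begin{equation}\mu(x):=\frac{\log\det[x^3\Lambda(x)]}{2\log x}.\tag{1.6}\end{equation}
The limit in (1.5) vanishes unless zero is an eigenvalue of $H$. We prove that, if $\cN$ is finite and $S(0^+)$ exists, then $\mu:=\lim_{x\to+\infty}\mu(x)$ exists and (1.4) holds. For $n=1$ this means that Levinson's theorem holds for every integrable potential for which $\cN$ and the left-hand side of (1.4) exist and are finite. For $n\ge2$ we show that the existence of $S(0^+)$ cannot be replaced by that of $\det S(0^+)$. With no assumption on $S$, we prove that (1.4) holds as an inequality between lower limits.

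Our second goal is to give conditions on $V$ itself. We prove (1.4), with an explicit $\mu$, when $x\int_x^\infty\|V\|$ is bounded and $x\int_x^\infty V$ tends to a matrix larger than $-\frac14I_n$. In particular, (1.4) holds with an integer $\mu$ as soon as
\begin{equation}\lim_{x\to+\infty}x\int_x^\infty dy\,\|V(y)\|=0.\tag{1.7}\end{equation}
This includes every integrable potential that is $o(x^{-2})$. We also show that (1.7) is the weakest condition on $\|V\|$ with this property.

The first moment is assumed in the later treatments of (1.4) in \cite{W} and \cite[Theorem 3.12.3]{book}, and in the discrete matrix analog \cite{BFNS}. Weder \cite{W} develops the scattering theory under (1.2), but adds the first moment for Levinson's theorem. Beyond the first moment, the results known to us concern tails of a prescribed shape. Fractional corrections for scalar inverse-square tails are classical \cite{N,DM}. The closest work is that of Jia, Nicoleau, and Wang \cite{JNW}. They prove a Levinson theorem in ${\bf R}^d$, $d\ge2$, for smooth potentials with an inverse-square leading term and a remainder $O(|x|^{-\rho})$, $\rho>\max\{6,d+2\}$. Yafaev \cite{Y} showed that the phase diverges for tails $cx^{-\alpha}$ with $1<\alpha<2$, so the existence of the limit does not follow from (1.2). We know of no earlier form of (1.4) for general integrable potentials, even for $n=1$.

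We use no expansion at $k=0$. The matrix $\Lambda(x)$ is a Christoffel function (see \cite{E} for scalar Schr\"odinger operators). We bound it below by a Hardy-space argument and above by trial functions, following the scheme of M\'at\'e, Nevai, and Totik \cite{MNT} for orthogonal polynomials. The main work is to construct the trial functions from information on $S$ alone. For this we combine weighted estimates of Agmon--Nirenberg type \cite{AN} with the row reduction familiar from matrix Riemann--Hilbert problems \cite{M}.

The plan is as follows. Section 2 relates the determinant of the Jost matrix to that of $S$. Section 3 contains the two bounds on $\Lambda$. Section 4 analyzes the inverse of the Jost matrix near $k=0$. Section 5 treats potentials of inverse-square size, and Section 6 gives the counterexample. Levinson's theorem is proved in Section 7.

\section{The Jost matrix and the scattering matrix}

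This section collects the facts that hold away from $k=0$ and derives two formulas for the determinant of the Jost matrix. We always assume (1.2) and (1.3). In Sections 2--5 we also assume that $\cN$ is finite. The letter $C$ denotes various positive constants, an asterisk denotes complex conjugation, and ${\bf C}^+$ is the open upper half plane.

For $k\in\overline{{\bf C}^+}\setminus\{0\}$ let $f(k,x)\sim e^{ikx}I_n$ be the Jost solution. Let $\varphi(k,x)$ be the regular solution, with initial values $A$ and $B$. It is even and entire in $k$, and $\Phi=\varphi(0,\cdot)$. The Jost and scattering matrices are
$$J(k):=f(-k^*,x)^\dagger\varphi'(k,x)-f'(-k^*,x)^\dagger\varphi(k,x),\qquad S(k):=-J(-k)\,J(k)^{-1}.$$
To a compactly supported column vector $h\in L^2({\bf R}^+)$ we attach the even entire row vector
$$P_h(k):=\int_0^\infty dy\,h(y)^\dagger\varphi(k,y).$$

Parts (a)--(c) below are from \cite[Sections 3, 7, 8]{AW}. Some are stated there with a first moment, which is used only at $k=0$. Part (d) follows by iterating the Volterra equation \cite[(7.6)]{AW}, whose kernel is bounded by $\|V(y)\|/|k|$. Part (e) is the eigenfunction expansion; see \cite{W,book}.

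\medskip\noindent{\bf Proposition 2.1:} {\it
\begin{itemize}
\item[(a)] $J$ is analytic in ${\bf C}^+$, continuous in $\overline{{\bf C}^+}\setminus\{0\}$, and invertible on ${\bf R}\setminus\{0\}$. On ${\bf R}\setminus\{0\}$ the matrix $S$ is continuous and unitary.
\item[(b)] The zeros of $\det J$ in ${\bf C}^+$ are the points $i\kappa_j$ for which $-\kappa_j^2$ is an eigenvalue of $H$. The order of each zero is the multiplicity of the eigenvalue.
\item[(c)] As $k\to\infty$ in $\overline{{\bf C}^+}$, we have $J(k)^{-1}=O(1)$ and $\det J(k)=ck^{n_{\rm M}+n_{\rm N}}[1+O(1/k)]$ with $c\ne0$.
\item[(d)] $\|J(k)\|\le Ce^{C/|k|}$ for $|k|\le1$. The Jost matrices of the potentials $V1_{(0,\rho)}$ tend to $J$ locally uniformly in $\overline{{\bf C}^+}\setminus\{0\}$ as $\rho\to+\infty$.
\item[(e)] Let $\Pi_0$ and $\Pi_-$ be the spectral projections of $H$ for $\{0\}$ and $(-\infty,0)$. Then
\begin{equation}\|h\|^2=\|\Pi_0h\|^2+\|\Pi_-h\|^2+\frac2\pi\int_0^\infty dk\,|kP_h(k)J(k)^{-1}|^2,\tag{2.1}\end{equation}
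and this transform turns $H$ into multiplication by $k^2$. For $y\le x$ the kernel of $(H-k^2)^{-1}$ is $f(k,x)[J(-k^*)^\dagger]^{-1}\varphi(k^*,y)^\dagger$.
\end{itemize}}

We list $\kappa_1,\dots,\kappa_\cN$ with multiplicity and fix $r_0\in(0,1)$ smaller than all of them. With a continuous branch of the argument on ${\bf R}^+$, define
\begin{equation}\sigma(k):=\frac1\pi\big(\arg[\det S(k)]-\arg[\det S(+\infty)]\big)-2\cN+n_{\rm M}+n_{\rm N}.\tag{2.2}\end{equation}
Thus (1.4) reads $\sigma(0^+)=\mu$.

\medskip\noindent{\bf Proposition 2.2:} {\it
\begin{itemize}
\item[(a)] There is a constant $c$ such that, for $0<r<r_0$,
$$\frac1\pi\int_0^\pi d\theta\,\log|\det J(re^{i\theta})|=c-\int_r^{r_0}dk\,\frac{\sigma(k)}k.$$
\item[(b)] If $\sigma(0^+)$ exists and is finite, then $|\det J(ir)|=r^{\sigma(0^+)+o(1)}$ as $r\to0^+$.
\end{itemize}}

\noindent{\it Proof:} Let $\ell$ be a branch of $\log\det J$ on $\{k\in\overline{{\bf C}^+}:0<|k|\le r_0\}$. Apply the argument principle to $\det J$ in $\{k\in{\bf C}^+:|k|>r\}$. By Proposition 2.1(a)--(c) and the identity $\det S(k)=(-1)^n\det J(-k)/\det J(k)$, we get
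\begin{equation}\ell(-r)-\ell(r)=i\pi\sigma(r).\tag{2.3}\end{equation}
Cauchy's theorem for $\ell(k)/k$ on the half annulus $r<|k|<r_0$ now gives (a).

For (b), consider in the disk $|z|<r_0^2$, cut along $[0,r_0^2)$, the function
$$\chi(z):=\ell(\sqrt z)+\frac12\int_0^{r_0^2}d\lambda\,\frac{\sigma(\sqrt\lambda)}{\lambda-z}.$$
Both terms have boundary values in $L^2_{\rm loc}(0,r_0^2)$, and by (2.3) their jumps cancel. So $\chi$ is analytic in the punctured disk. The mean of the modulus of the integral over $|z|=s$ is $O(|\log s|)$. By Proposition 2.1(d), the mean of $(\Re\chi)_+$ is therefore $O(s^{-1/2})$. The mean of $\Re\chi$ is constant, so the mean of $|\Re\chi|$ is also $O(s^{-1/2})$. This forces the Laurent coefficients of negative index to vanish. Hence
$$\log|\det J(ir)|=-\frac12\int_0^{r_0^2}d\lambda\,\frac{\sigma(\sqrt\lambda)}{\lambda+r^2}+O(1)=[\sigma(0^+)+o(1)]\log r.$$
\qed

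\section{The zero-energy solution}

We now express the matrix $\Lambda(x)$ of (1.5) through an extremal problem and estimate it from both sides. Since $\Phi\eta$ is a nontrivial solution for every $\eta\ne0$, the matrix $G(x)$ is positive. It increases with $x$, so $\Lambda(x)$ is well defined and decreasing.

\medskip\noindent{\bf Proposition 3.1:} {\it For each row vector $\xi$ and each $x>0$,
\begin{equation}\xi\Lambda(x)\xi^\dagger=\min\Big\{\|\Pi_-h\|^2+\frac2\pi\int_0^\infty dk\,|kP_hJ^{-1}|^2:\ h\in L^2(0,x),\ P_h(0)=\xi\Big\}.\tag{3.1}\end{equation}
The minimum is attained at $h=1_{(0,x)}\Phi\,G(x)^{-1}\xi^\dagger$. In particular $\Lambda(x)>0$.}

\medskip\noindent{\it Proof:} The minimum of $\|h\|^2$ under the constraint is $\xi G(x)^{-1}\xi^\dagger$, and it is attained at the stated $h$. We also have
$$\xi G(y)^{-1}\xi^\dagger=\max_\eta\big(2\Re\,\xi\eta-\|\Phi\eta\|_{L^2(0,y)}^2\big).$$
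As $y\to+\infty$ the maximizers stay bounded, and their limit points satisfy $\Phi\eta\in L^2({\bf R}^+)$. So the right-hand side decreases to the maximum over such $\eta$. That maximum is $\sum_j|\xi e_j|^2$, where the $\Phi e_j$ form an orthonormal basis of $\operatorname{Ker}H$. This sum equals $\|\Pi_0h\|^2$ whenever $P_h(0)=\xi$. Now (2.1) gives (3.1). The integral in (3.1) is positive for $\xi\ne0$ because $P_h$ is entire. \qed

Let $\mathcal B(k):=\prod_{j=1}^{\cN}(k-i\kappa_j)/(k+i\kappa_j)$.

\medskip\noindent{\bf Proposition 3.2:} {\it If $h\in L^2(0,x)$, then $\mathcal B(k)\,e^{ikx}\,kP_h(k)J(k)^{-1}$ belongs to the Hardy space $H^2({\bf C}^+)$. Moreover,
\begin{equation}\sup_{0\le\theta\le\pi}\int_0^{r_0}dr\,\|rJ(re^{i\theta})^{-1}\|^2<+\infty.\tag{3.2}\end{equation}}

\noindent{\it Proof:} Replace $V$ by $V1_{(0,\rho)}$ with $\rho>x$, and mark the resulting objects by a subscript $\rho$. The function $P_h$ is unchanged and $J_\rho$ is entire. The meromorphic function $u_\rho:=kP_hJ_\rho^{-1}$ satisfies $u_\rho(k)=u_\rho(-k)S_\rho(k)$ for real $k$. Hence (2.1) gives $\int_{\bf R}|u_\rho|^2\le\pi\|h\|^2$, and in particular there are no real poles. Thus $\mathcal B_\rho e^{ikx}u_\rho$ is analytic in $\overline{{\bf C}^+}$. It is polynomially bounded there by Proposition 2.1(c). It therefore lies in $H^2$, with squared norm at most $\pi\|h\|^2$.

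On the functions vanishing at $\rho$, which have codimension $n$, the form of $H_\rho$ splits in two parts. The part on $(0,\rho)$ is a restriction of the form of $H$, and the part on $(\rho,+\infty)$ is nonnegative. So $\cN_\rho\le\cN+n$. The operators $H_\rho$ are also uniformly bounded below. By Proposition 2.1(d) and Hurwitz's theorem, $\cN$ of the zeros of $\mathcal B_\rho$ tend to those of $\mathcal B$, and the others tend to zero. Hence $\mathcal B_\rho\to\mathcal B$ in ${\bf C}^+$, and the first assertion follows.

Apply it to the rows of
\begin{equation}P(k):=G(x)^{-1}\int_0^x dy\,\Phi(y)^\dagger\varphi(k,y).\tag{3.3}\end{equation}
Since $P(0)=I_n$, the matrices $P(k)$ and $\mathcal B(k)$ have bounded inverses near $k=0$. An $H^2$ function has uniformly bounded $L^2$ norms on the rays from the origin. This gives (3.2). \qed

\noindent{\bf Proposition 3.3:} {\it For all large $x$,
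\begin{equation}\frac12\log\det[x^3\Lambda(x)]\ge\int_{1/x}^{r_0}dk\,\frac{\sigma(k)}k-C.\tag{3.4}\end{equation}}

\noindent{\it Proof:} With $P$ as in (3.3), let $U:=\Lambda(x)^{-1/2}kPJ^{-1}$. By Proposition 3.1, each row $u$ of $U$ satisfies $\int_{\bf R}|u|^2\le\pi$. Proposition 3.2 then gives $|\mathcal Be^{ikx}u|^2\le1/(4\Im k)$. By Hadamard's inequality,
$$|\det U(e^{i\theta}/x)|\le C\,(x/\sin\theta)^{n/2},\qquad 0<\theta<\pi.$$
Take logarithms and average over $\theta$. The average of $\log|\det P|$ is nonnegative, because $\det P$ is even and entire with $\det P(0)=1$. The average of $\log|\det J|$ is given by Proposition 2.2(a). The result is (3.4). \qed

\noindent{\bf Proposition 3.4:} {\it Let $R$ be a row vector of polynomials, and let $\beta\ge-1/2$ satisfy
\begin{equation}\int_0^{r_0}dk\,k^{-2\beta-1}\,|kR(k^2)J(k)^{-1}|^2<+\infty.\tag{3.5}\end{equation}
Then $R(0)\Lambda(x)R(0)^\dagger=O(x^{-2\beta-1})$ as $x\to+\infty$.}

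\medskip\noindent{\it Proof:} Fix an integer $M>\beta+1$. Consider the columns of the first $M$ Taylor coefficients of $\varphi$ in $k^2$ at zero, together with the columns of $\varphi(i\kappa_j,\cdot)$ for the distinct $\kappa_j$. They form Jordan chains of the differential expression with independent eigenvectors, so they are linearly independent on $(0,1)$. Hence there is $h_0\in L^2(0,1)$ with
$$P_{h_0}(k)=R(k^2)+O(k^{2M}),\qquad P_{h_0}(i\kappa_j)=0\ \text{ for all }j.$$
Then $\Pi_-h_0=0$. By (2.1), (3.2), and (3.5), the integral $\int_0^\infty dk\,k^{-2\beta-1}|kP_{h_0}J^{-1}|^2$ is finite.

Let $p$ be the Fourier transform of a real even function in $C_0^\infty(-1,1)$, with $p(0)=1$. Put $h:=p((x-1)\sqrt H)h_0$. For large $c$,
$$h=\frac1{\pi i}\int_{\Im k=c}dk\,k\,p((x-1)k)\,(H-k^2)^{-1}h_0.$$
By Proposition 2.1(c),(e), we have $[(H-k^2)^{-1}h_0](y)=O(e^{-(y-1)\Im k})$ for $y>1$. Letting $c\to+\infty$ shows that $h(y)=0$ for $y>x$.

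We have $\Pi_-h=0$, and $P_h(k)=p((x-1)k)P_{h_0}(k)$ for $k>0$, hence for all $k$. So $P_h(0)=R(0)$. Insert $h$ in (3.1) and use $|p(s)|^2\le Cs^{-2\beta-1}$ for $s>0$. \qed

We will use the following remark twice.

\medskip\noindent{\bf Proposition 3.5:} {\it Let $\xi_1,\dots,\xi_n$ be independent row vectors. Suppose that $\xi_j\Lambda(x)\xi_j^\dagger\le x^{-\gamma_j+o(1)}$ for each $j$ and that $\det\Lambda(x)\ge x^{-\sum_j\gamma_j+o(1)}$. Then the eigenvalues of $\Lambda(x)$ are $x^{-\gamma_j+o(1)}$, $j=1,\dots,n$.}

\medskip\noindent{\it Proof:} Order the $\gamma_j$ increasingly. By the min-max principle, the $j$th largest eigenvalue is at most $x^{-\gamma_j+o(1)}$. The bound on the determinant forces equality for each $j$. \qed

\section{Small-$k$ behavior}

The purpose of this section is to find $n$ rows $R$ for which Proposition 3.4 matches Proposition 3.3. We need slightly less than the existence of $S(0^+)$. Call $S$ {\it regular at zero} if, as $k\to0^+$,
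\begin{equation}\sup_{1\le s\le2}\|S(sk)-S(k)\|\to0\quad\text{and the characteristic polynomial of $S(k)$ converges.}\tag{4.1}\end{equation}
We assume (4.1) throughout the section. The roots of the limiting polynomial will be called the limiting eigenvalues. Since $\det S(k)$ converges, $\sigma(0^+)$ exists and is finite. Let $\Sigma$ be the discrete set of real $\beta$ for which $e^{-i\pi\beta}$ is a limiting eigenvalue.

Let $\mathcal U$ be the space of functions $u(k)=kR(k^2)J(k)^{-1}$, where $R$ is a row vector of polynomials. We write $u(t,\theta)$ for the value at $k=e^{-t+i\theta}$, where $t\ge t_0:=-\log r_0$ and $0\le\theta\le\pi$. Then
\begin{equation}\partial_tu=i\,\partial_\theta u,\qquad u(t,0)=u(t,\pi)\,S(e^{-t}).\tag{4.2}\end{equation}
Put $\|u\|_t^2:=\int_0^\pi d\theta\,|u(t,\theta)|^2$.

\medskip\noindent{\bf Proposition 4.1:} {\it For each real $\beta\notin\Sigma$ there are $T$ and $C$ such that
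\begin{equation}\int dt\,\chi(t)^2e^{2\beta t}|u(t,\theta)|^2\le C\int dt\,\chi'(t)^2e^{2\beta t}\|u\|_t^2\tag{4.3}\end{equation}
for all $u\in\mathcal U$, all $\theta\in[0,\pi]$, and all real Lipschitz functions $\chi$ on ${\bf R}$ with compact support in $[T,+\infty)$.}

\medskip\noindent{\it Proof:} Suppose first that $\|S(e^{-t})-S_0\|\le\epsilon$ on the support of $\chi$, where $S_0$ is a constant unitary matrix whose eigenvalues are the limiting ones. Let $v:=\chi e^{\beta t}u$ and $w:=i\chi'e^{\beta t}u$. By (4.2), their Fourier transforms in $t$ satisfy
$$\partial_\theta\hat v=(\tau+i\beta)\,\hat v+\hat w.$$
Solve this equation from $\theta=0$ when $\tau\le0$, and from $\theta=\pi$ when $\tau>0$. Since $\beta\notin\Sigma$, the matrices $I_n-se^{i\pi\beta}S_0$ and $se^{-i\pi\beta}I_n-S_0$ have inverses bounded uniformly in $s\in[0,1]$ and in $S_0$. In both cases we get
$$\sup_\theta|\hat v(\tau,\theta)|\le C\Big(|\hat v(\tau,0)-\hat v(\tau,\pi)S_0|+\int_0^\pi d\theta\,|\hat w(\tau,\theta)|\Big).$$
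Plancherel's theorem and (4.2) give
$$\sup_\theta\|v(\cdot,\theta)\|_{L^2}\le C\big(\epsilon\,\|v(\cdot,\pi)\|_{L^2}+\|w\|_{L^2(dt\,d\theta)}\big),$$
with $C$ independent of $\epsilon$. For a small fixed $\epsilon$ this is (4.3).

For general $\chi$, take functions $\chi_j$ supported in intervals of length $2L$, with $\sum\chi_j^2=1$ and $\sum\chi_j'^2\le C/L^2$. By (4.1), the first case applies to every $\chi\chi_j$ if $T=T(L)$ is large. Summing over $j$ gives (4.3) with $\chi'^2+CL^{-2}\chi^2$ in place of $\chi'^2$. Integrate over $\theta$ and take $L$ large. This bounds $\int dt\,\chi^2e^{2\beta t}\|u\|_t^2$ by the right-hand side of (4.3), so the extra term can be dropped. \qed

Define the order of $u\in\mathcal U$ by
$$\ord u:=\sup\Big\{\beta:\int_{t_0}^\infty dt\,e^{2\beta t}\|u\|_t^2<+\infty\Big\}.$$
By (3.2) we have $\ord u\ge-1/2$. Multiplication by $k^2$ raises the order by $2$, and the order of a sum is at least the smaller of the two orders. If $\beta<\ord u$, then
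\begin{equation}u(ir)=O(r^\beta)\ \text{ as }r\to0^+,\qquad \int_0^{r_0}dk\,k^{-2\beta-1}|u(k)|^2<+\infty.\tag{4.4}\end{equation}
The first statement follows from the mean value inequality. The second follows from (4.3) with $\theta=0$ and an exponent in $(\beta,\ord u)\setminus\Sigma$.

\medskip\noindent{\bf Proposition 4.2:} {\it Let $E\ne\{0\}$ be a finite-dimensional subspace of $\mathcal U$, with a norm $|\cdot|_E$. Suppose that all its nonzero elements have the same finite order $\beta$. Let $t_m\to+\infty$ and $S(e^{-t_m})\to S_0$. After passing to a subsequence, there are bases $\{u_{m,j}\}_j$ of $E$ such that
$$|u_{m,j}|_E\le e^{(\beta+o(1))t_m},\qquad u_{m,j}(e^{-t_m}k)\to k^\beta\xi_j\quad\text{for }k\in{\bf C}^+.$$
The row vectors $\xi_j$ are nonzero and mutually orthogonal, and $\xi_jS_0=e^{-i\pi\beta}\xi_j$. In particular, every finite order belongs to $\Sigma$.}

\medskip\noindent{\it Proof:} Take $\beta_-<\beta<\beta_+$ outside $\Sigma$, and write $I_\pm(a,b):=\int_a^bdt\,e^{2\beta_\pm t}\|u\|_t^2$. We integrate (4.3) over $\theta$ and use trapezoidal functions $\chi$. Since $I_-(t_0,\infty)$ is finite, for large $s$ we get
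$$I_-(s+1,\infty)\le CI_-(s,s+1),\qquad I_+(T+1,s)\le CI_+(T,T+1)+CI_+(s,s+1).$$
The quantity $I_+(T+1,s)$ increases to $+\infty$ with $s$. By compactness it does so uniformly on the unit sphere of $E$. Hence, for all large $s$ and all $u\in E$,
$$|u|_E^2+I_+(T+1,s)\le CI_+(s,s+1).$$
Choose the $u_{m,j}$ orthonormal in $L^2((t_m,t_m+1)\times(0,\pi))$. The last inequality gives the bound on $|u_{m,j}|_E$, since $\beta_+$ can be taken arbitrarily close to $\beta$.

Fix $j$ and put $v_m(t,\theta):=u_{m,j}(t+t_m,\theta)$. We have shown that
\begin{equation}\int_{T+1-t_m}^0dt\,e^{2\beta_+t}\|v_m\|_t^2+\int_0^\infty dt\,e^{2\beta_-t}\|v_m\|_t^2\le C.\tag{4.5}\end{equation}
By (4.3), the functions $v_m(\cdot,\theta)$ are bounded in $L^2$ of each bounded interval, uniformly in $\theta\in[0,\pi]$. By Montel's theorem a subsequence converges locally uniformly in the open strip. Because of the uniformity in $\theta$, it also converges in $L^2((a,b)\times(0,\pi))$ for all $a<b$. So orthonormality is preserved. The limit $v$ satisfies (4.5), with lower limit $-\infty$, for every admissible pair $\beta_\pm$.

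Let $\xi$ run over an orthonormal basis of left eigenvectors of $S_0$. For each $\xi$, let $\gamma$ run over the real numbers with $\xi S_0=e^{-i\pi\gamma}\xi$. The functions $e^{i\gamma\theta}\xi$ form an orthogonal basis of $L^2((0,\pi);{\bf C}^n)$. By (4.2), the coefficient $c_m(t):=\int_0^\pi d\theta\,e^{-i\gamma\theta}v_m(t,\theta)\xi^\dagger$ satisfies
$$c_m'+\gamma c_m=i\,v_m(t,\pi)\,[S_0-S(e^{-t-t_m})]\,\xi^\dagger.$$
The right-hand side tends to zero in $L^2_{\rm loc}$ by (4.1). So the corresponding coefficient of $v$ is a multiple of $e^{-\gamma t}$. By (4.5) it vanishes unless $\gamma=\beta$. Thus $v=k^\beta\xi_j$ with $\xi_jS_0=e^{-i\pi\beta}\xi_j$. The orthonormality of the limits makes the $\xi_j$ nonzero and orthogonal. \qed

\noindent{\bf Theorem 4.3:} {\it Assume that $\cN$ is finite and that $S$ is regular at zero. There is an $n\times n$ polynomial matrix $R$, with $\det R(0)\ne0$, such that the orders $\beta_1,\dots,\beta_n$ of the rows of $kR(k^2)J(k)^{-1}$ satisfy
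\begin{equation}\sum_{j=1}^n\beta_j=n-\sigma(0^+).\tag{4.6}\end{equation}
The numbers $e^{-i\pi\beta_j}$ are the limiting eigenvalues of $S$, with their multiplicities.}

\medskip\noindent{\it Proof:} For any $R$ with $\det R(0)\ne0$, let $U:=kR(k^2)J^{-1}$ have rows $u_j$ of orders $\beta_j$. Proposition 2.2(b) gives
\begin{equation}|\det U(ir)|=r^{n-\sigma(0^+)+o(1)}.\tag{4.7}\end{equation}
By (4.4) and Hadamard's inequality, $\sum\beta_j\le n-\sigma(0^+)$. Since each $\beta_j\ge-1/2$, the orders lie in a fixed bounded part of $\Sigma$. We may therefore choose $R$ so that $\sum\beta_j$ is maximal.

Group the indices according to the class of $\beta_j$ modulo $2$. Let $\tilde\beta_j$ be the largest order in the group of $j$, and put $\tilde u_j:=k^{\tilde\beta_j-\beta_j}u_j\in\mathcal U$. We claim that every nontrivial combination $\sum c_j\tilde u_j$ within one group has exactly the order $\tilde\beta_j$ of that group.

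Suppose that its order is larger. Among the indices with $c_l\ne0$, choose one with $\beta_l$ largest. Then $\sum c_jk^{\beta_l-\beta_j}u_j$ belongs to $\mathcal U$ and has order greater than $\beta_l$. Substituting it for $u_l$ multiplies $\det R$ by $c_l$ and increases $\sum\beta_j$. This contradicts maximality, and the claim follows.

Choose $r_m=e^{-t_m}\to0$ with $S(r_m)\to S_0$, and apply Proposition 4.2 to the span of each group. Let $\tilde U$ be the matrix with rows $\tilde u_j$. We obtain matrices $M_m$ such that
$$|\det M_m|\le r_m^{-\sum\tilde\beta_j+o(1)}$$
and the rows of $M_m\tilde U(ir_m)$ tend to $i^{\tilde\beta_j}\xi_j$. Different groups correspond to different eigenvalues of the unitary matrix $S_0$. So all $n$ vectors $\xi_j$ are mutually orthogonal, which proves the assertion about eigenvalues. It also shows that $\det[M_m\tilde U(ir_m)]$ has a nonzero limit. Hence $|\det U(ir_m)|\ge r_m^{\sum\beta_j+o(1)}$. Comparison with (4.7) gives $\sum\beta_j\ge n-\sigma(0^+)$. \qed

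\section{Potentials with critical decay}

In this section we compute the growth of $\Lambda$ and verify (4.1) for potentials satisfying
\begin{equation}\sup_{x>0}\,x\int_x^\infty dy\,\|V(y)\|<+\infty,\qquad W(x):=x\int_x^\infty dy\,V(y)\to W_\infty\quad\text{as }x\to+\infty.\tag{5.1}\end{equation}
The standing assumption that $\cN$ is finite is automatic if $W_\infty>-\frac14I_n$. Indeed, for $\psi$ compactly supported in $(a,+\infty)$,
$$\int dx\,\psi^\dagger\Big(V-\frac{W_\infty}{x^2}\Big)\psi=2\Re\int dx\,\psi^\dagger\,\frac{W-W_\infty}x\,\psi'.$$
By Hardy's inequality, the form of $H$ is then nonnegative on such $\psi$ when $a$ is large. Decoupling at $a$ shows that $\cN$ is finite.

We put $t=\log x$ and use an overdot for $d/dt$. A matrix function $M(t)$ is called slowly varying if $\sup_{|s|\le1}\|M(t+s)-M(t)\|\to0$ as $t\to+\infty$. We use the following standard fact \cite[Lecture 6]{C}. Let $M$ be continuous, selfadjoint, and slowly varying, with eigenvalues tending to finite limits $m_1,\dots,m_n$. For each real $c$ different from all $m_j$, the system $\dot y=(M-c)y$ has an exponential dichotomy on a half line, with stable subspace of dimension $\#\{j:m_j<c\}$. Consequently $\dot y=My$ has a basis of solutions with $|y_j(t)|=e^{(m_j+o(1))t}$.

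The eigenvalues of the problem on $(0,x)$ with (1.3) and $\psi(x)=0$ decrease strictly in $x$, and at most $\cN$ of them are negative. One of them is zero exactly when $\det\Phi(x)=0$. So $\Phi(x)$ is invertible for large $x$, and there we define
$$q:=\Phi'\Phi^{-1},\qquad Z:=xq+\tfrac12I_n,\qquad \Theta:=x^{1/2}\Phi,\qquad X:=\Theta G^{-1}\Theta^\dagger,\qquad D:=X-Z.$$
The matrices $q$, $Z$, $X$, $D$ are selfadjoint, and $\dot\Theta=Z\Theta$, $\dot G=\Theta^\dagger\Theta$.

\medskip\noindent{\bf Proposition 5.1:} {\it Assume that $\cN$ is finite and that (5.1) holds. Then:
\begin{itemize}
\item[(a)] $Z$ is slowly varying, and $(Z-I_n)^2\to W_\infty+\frac14I_n$. The eigenvalues of $Z$ tend to limits $1+\alpha_j$, where the $\alpha_j^2$ are the eigenvalues of $W_\infty+\frac14I_n$. The solutions $\Phi\eta$ have a basis with growth $x^{1/2+\alpha_j+o(1)}$.
\item[(b)] $D-|Z|\to0$, where $|Z|:=(Z^2)^{1/2}$.
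\item[(c)] The eigenvalues of $\Lambda(x)$ are $x^{-2|1+\alpha_j|+o(1)}$.
\end{itemize}}

\noindent{\it Proof:} Let $K:=W_\infty+\frac14I_n$ and $Y:=Z-I_n+W-W_\infty$. From $q'=V-q^2$ we get
$$\dot Y=\tfrac14I_n+W-(Y-W+W_\infty)^2.$$
Each eigenvalue $\lambda$ of $Y$ satisfies $\dot\lambda\le C-\lambda^2/2$ almost everywhere and exists for all large $t$. So $Y$ is bounded, and $\dot Y=K-Y^2+o(1)$. The function $\mathcal E:=\tr(KY-Y^3/3)$ then satisfies
$$\dot{\mathcal E}=\tr(K-Y^2)^2+o(1).$$
It takes only finitely many values on the set $\{Y:Y^2=K\}$. For large $t$, it can cross any other given value only upward. Hence $\mathcal E$ converges, and $\int_t^{t+1}\tr(K-Y^2)^2\to0$. Since $Y$ is Lipschitz, we conclude that $Y^2\to K$ and $\dot Y\to0$. The eigenvalues of $Y$ are continuous and approach a finite set, so they converge. This proves (a).

For (b), let $t_m\to+\infty$ with $Z(t_m)\to Z_\infty$. Then $\Theta(t_m-s)\Theta(t_m)^{-1}\to e^{-sZ_\infty}$ locally uniformly in $s$. Therefore
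$$X(t_m)^{-1}\ge\int_0^Lds\,e^{-2sZ_\infty}-o(1)$$
for each $L$. Thus $X(t_m)$ is bounded, and each limit point satisfies $X_\infty\le Z_\infty+|Z_\infty|$.

For the opposite inequality, use the dichotomy with a small $c>0$. It gives a space of solutions $y=\Theta\eta$, of dimension $\#\{j:1+\alpha_j>0\}$, with $|y(t-s)|\le Ce^{-cs}|y(t)|$ for $s\ge0$ and $t-s\ge t_1$. By this bound and the dimension count, the values of these solutions at $t_m$ form subspaces tending to the positive spectral subspace of $Z_\infty$. Given a vector $\zeta$, we can thus choose such solutions $y_m=\Theta\eta_m$ with $y_m(t_m)\to(Z_\infty+|Z_\infty|)\zeta$. Then $\eta_m\to0$, and by dominated convergence
$$(y_m^\dagger X^{-1}y_m)(t_m)=\eta_m^\dagger G|_{t_1}\eta_m+\int_{t_1}^{t_m}dt\,|y_m|^2\to\zeta^\dagger(Z_\infty+|Z_\infty|)\zeta.$$
The inequality $\zeta^\dagger X\zeta\ge2\Re\,\zeta^\dagger y-y^\dagger X^{-1}y$ now gives $X_\infty\ge Z_\infty+|Z_\infty|$. This proves (b).

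For (c), let $\Xi:=\Theta G^{-1}$. Then $\dot\Xi=-D\Xi$ and $\Lambda=\int_t^\infty\Xi^\dagger\Xi$. By (a) and (b), there is a basis with $|\Xi e_j|=x^{-|1+\alpha_j|+o(1)}$. Hence $e_j^\dagger\Lambda e_j\le x^{-2|1+\alpha_j|+o(1)}$; when $\alpha_j=-1$ this holds because $\Lambda$ is bounded. Since $D$ is bounded, $\Lambda\ge C^{-1}\Xi^\dagger\Xi$. Liouville's formula gives $|\det\Xi|=x^{-\sum|1+\alpha_j|+o(1)}$. Now apply Proposition 3.5. \qed

\noindent{\bf Proposition 5.2:} {\it If $\cN$ is finite and (5.1) holds, then $S$ is regular at zero.}

\medskip\noindent{\it Proof:} For small $k>0$ consider the selfadjoint matrices
$$F:=\varphi\,(\varphi'-q\varphi)^{-1},\qquad g:=\frac Fx+\frac X{(kx)^2}.$$
We have $F'=I_n+qF+Fq+k^2F^2$ and $\dot X=ZX+XZ-X^2$. The terms singular in $k$ cancel in the equation for $g$, which is
\begin{equation}\dot g=I_n-2g-gD-Dg+(kx)^2g^2.\tag{5.2}\end{equation}
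Fix $x_0$ such that $D\ge-\frac12I_n$ for $x\ge x_0$. At $x=x_0$,
$$\Phi^\dagger(\varphi'-q\varphi)=-k^2\int_0^{x_0}dy\,\Phi^\dagger\varphi=-k^2[G+O(k^2)].$$
So $g$ exists at $x_0$ for all small $k$, with $\|g\|\le M$ for some $M\ge2$ independent of $k$. From (5.2),
$$\frac d{dt}\|g\|\le1-\|g\|+(kx)^2\|g\|^2.$$
With $\epsilon:=1/(2M)$, it follows that $g$ exists and $\|g\|\le M$ on the whole interval $x_0\le x\le\epsilon/k$.

Let $k_m\to0$ with $Z|_{x=1/k_m}\to Z_\infty$, and use the variable $y=k_mx$. By Proposition 5.1 and the Arzel\`a--Ascoli theorem, a subsequence of the functions $g$ converges on $(0,\epsilon]$. The limit is a selfadjoint solution, bounded by $M$, of
$$y\,\frac{dg}{dy}=I_n-2g-g|Z_\infty|-|Z_\infty|g+y^2g^2.$$
The difference $\Delta$ of two such solutions satisfies $y\,d\|\Delta\|/dy\le-\|\Delta\|$. It is bounded as $y\to0$, so it vanishes. Thus the whole sequence converges, to a limit determined by $Z_\infty$.

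At $x=\epsilon/k_m$ it follows that $F/x$ tends to a selfadjoint matrix $F_\infty$ determined by $Z_\infty$. After right multiplication by $(\varphi'-q\varphi)^{-1}$, which does not affect $S$, the pair $(k_m\varphi,\varphi')$ at this point tends to
\begin{equation}\big(\epsilon F_\infty,\ I_n+(Z_\infty-\tfrac12I_n)F_\infty\big).\tag{5.3}\end{equation}
This pair satisfies the conditions on $(A,B)$ in (1.3).

The functions $y\mapsto f(\pm k,y/k)$ are the Jost solutions, at wave number $\pm1$, of the potential $V_k(y):=k^{-2}V(y/k)$. By (5.1), $\int_y^\infty\|V_k\|\le C/y$, and $\int_y^\infty V_k\to W_\infty/y$ uniformly for $y\ge\epsilon$. The Volterra equation shows that these solutions and their derivatives are uniformly bounded for $y\ge\epsilon$. In that equation and its derivative, the integrals over $y>L$ are uniformly $O(1/L)$. On $[\epsilon,L]$ we can pass to the limit after an integration by parts. So the solutions and their derivatives tend to those of the potential $W_\infty/y^2$.

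Evaluate $J(\pm k_m)$ at $x=\epsilon/k_m$. We find that $S(k_m)$ tends to the scattering matrix, at wave number $1$, of the potential $W_\infty/y^2$ on $(\epsilon,+\infty)$ with boundary pair (5.3). The limiting Jost matrix is invertible by Proposition 2.1(a).

Since $W_\infty=(Z_\infty-I_n)^2-\frac14I_n$, this limit is a function of $Z_\infty$ alone, and the function commutes with unitary conjugation. All possible $Z_\infty$ have the same eigenvalues, so the characteristic polynomial of $S(k)$ converges. The sequences $k_m$ and $s_mk_m$, with $1\le s_m\le2$, give the same $Z_\infty$. This yields the first condition in (4.1). \qed

\section{A counterexample}

Here we show that, for $n\ge2$, convergence of $\det S(k)$ alone does not lead to (1.4).

\medskip\noindent{\bf Theorem 6.1:} {\it For each $n\ge2$ there is an operator satisfying (1.2) and (1.3) with
$$\cN=0,\qquad \sigma(0^+)=n,\qquad \limsup_{x\to+\infty}\mu(x)>n.$$
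For some $n$ there is such an operator with $\liminf_{x\to+\infty}\mu(x)>n$.}

\medskip\noindent{\it Proof:} We first describe scalar operators. Let $q\in L^2({\bf R}^+)$ be real with $q'\in L^1({\bf R}^+)$. Take $V=q'+q^2$ and the condition $\psi'(0)=q(0)\psi(0)$. Then $H\ge0$ and $\Phi=\exp\int_0^xq$. The Pr\"ufer angle of $(\varphi,-(\varphi'-q\varphi)/k)$ satisfies
$$\theta'=k-q\sin2\theta,\qquad\theta(0)=0.$$
We have $S=e^{2i\delta}$, where $\delta(k):=\lim_{x\to+\infty}(\theta-kx)$. If $p$ is in the same class as $q$, we write $1=(\theta'+q\sin2\theta)/k$ and integrate by parts to get
\begin{equation}\Big|\int_0^xp\sin2\theta\Big|\le\frac1k\big(2\|p'\|_1+\|p\|_2\|q\|_2\big).\tag{6.1}\end{equation}
The same computation with $p=q$, applied also to the tails of the integral, shows that $\delta$ is continuous and $\delta(+\infty)=0$.

Our building blocks are Bargmann potentials (see \cite{N}). For distinct $a,b>0$ let
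$$\phi_{a,b}(x):=\frac{1+(a/b)\tanh bx}{1+(b/a)\tanh bx},\qquad q_{a,b}:=\frac{\phi_{a,b}'}{\phi_{a,b}}.$$
The function $\tau:=(b^2/a)\phi_{a,b}$ satisfies $\tau'=b^2-\tau^2$. Hence $q_{a,b}=b^2/\tau-\tau$ and $q_{a,b}'=-(b^2/\tau+\tau)q_{a,b}$. So $q_{a,b}$ is monotone, has the sign of $a-b$, and satisfies
$$|q_{a,b}(x)|\le|a-b^2/a|\,e^{-2bx},\qquad\|q_{a,b}\|_1=|\log(a/b)|.$$
The Jost solution is $e^{ikx}(k+i\tau)/(k+ib)$, which gives $J(k)=-ik(k+ia)/(k+ib)$. Therefore the phases of $q_{a,b}$ and $q_{b,a}$ add up to zero for all $k>0$.

Fix $b_1\in(0,1)$, and let $b_{j+1}:=b_j^{1000}$, $c_j:=b_j^{-1/20}$, and $a_j:=b_j/c_j$. Take $n=2$ and a diagonal operator. In each channel let $q=\sum_jq_j$, where $q_j=q_{a_j,b_j}$ in the first channel and $q_j=q_{b_j,a_j}$ in the second. In both channels,
$$\|q_j'\|_1\le b_j^{0.95},\qquad\|q_j\|_2\le b_j^{0.45},\qquad\int_0^\infty dx\,x|q_j|\le b_j^{-2},\qquad\exp\sum_{i\le j}\|q_i\|_1\le c_j^{1.01}.$$
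Thus $V$ is integrable, $\cN=0$, and $n_{\rm M}+n_{\rm N}=2$.

Let $b_{j+1}^{1/4}\le k\le b_j^{1/4}$. In either channel, let $\theta$, $\theta_{\le j}$, and $\theta_j$ be the angles for $q$, $\sum_{i\le j}q_i$, and $q_j$. Gronwall's inequality and (6.1), with $p=\sum_{i>j}q_i$, give
$$|\theta-\theta_{\le j}|\le Cc_j^{2.02}\,k^{-1}b_{j+1}^{0.45}\le Cb_{j+1}^{0.1}.$$
Since $|\theta_j|\le c_j^2kx$, Gronwall's inequality also gives
$$|\theta_{\le j}-\theta_j|\le2c_j^{4.02}\,k\sum_{i<j}\int_0^\infty dx\,x|q_i|\le Cb_j^{0.04}.$$
The phases of the two $j$th blocks cancel. So the sum of the two phases tends to zero as $k\to0$, and $\sigma(0^+)=2$.

Next, write $\Phi=\operatorname{diag}\{\Phi_1,\Phi_2\}$. For $x\le1/b_j$ we use $\phi_{a_i,b_i}\le1$ and $1\le\phi_{b_i,a_i}\le\min\{c_i,1+b_ix\}$, together with the bounds on $q_i$, to get
$$\frac1{Cc_j^{1.01}}\le\Phi_1(x)\le\frac2{1+c_jb_jx/2},\qquad1\le\Phi_2(x)\le Cb_j^{-0.0001}.$$
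The lower bounds show that neither function is square integrable, so $\Lambda=G^{-1}$. The upper bounds give
$$\det G(x)\le Cb_j^{-0.9502}\,x\le Cx^{1.97},\qquad b_j^{-0.98}\le x\le b_j^{-1}.$$
Hence $\mu(x)\ge2.01$ on these intervals for large $j$. This proves the first assertion for $n=2$. For larger $n$, add free Neumann channels.

In the variable $\log\log x$ these intervals have a fixed length and repeat periodically. Changing $b_1$ translates them. So finitely many values of $b_1$ give intervals that cover all large $x$. Take the direct sum of the corresponding operators. Both $\sigma$ and $\mu(x)$ are additive, and each summand has $\liminf\mu(x)\ge2$ by (3.4). For the sum, $\sigma(0^+)=n$ and $\liminf\mu(x)\ge n+0.01$. \qed

\section{Levinson's theorem}

We now combine the preceding results. The first statement needs nothing about the behavior of $S$ at zero.

\medskip\noindent{\bf Theorem 7.1:} {\it Assume (1.2) and (1.3), and that $\cN$ is finite. Then
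$$\liminf_{k\to0^+}\big(\arg[\det S(k)]-\arg[\det S(+\infty)]\big)\le\pi\Big(2\cN+\liminf_{x\to+\infty}\mu(x)-n_{\rm M}-n_{\rm N}\Big).$$
Moreover, $\limsup_{x\to+\infty}\mu(x)\le3n/2$.}

\medskip\noindent{\it Proof:} Divide (3.4) by $\log x$ and use (2.2). The last bound holds because $\Lambda$ is decreasing. \qed

Our main result is the following.

\medskip\noindent{\bf Theorem 7.2:} {\it Assume (1.2) and (1.3), and that $\cN$ is finite. Suppose that $S(0^+)$ exists or, more generally, that $S$ is regular at zero in the sense of (4.1). Then there are real numbers $\mu_1,\dots,\mu_n\le3/2$ with the following properties.
\begin{itemize}
\item[(a)] The eigenvalues of $x^3\Lambda(x)$ are $x^{2\mu_j+o(1)}$ as $x\to+\infty$. In particular, $\mu(x)$ tends to $\mu:=\mu_1+\dots+\mu_n$.
\item[(b)] The eigenvalues of $S(k)$ tend to $-e^{i\pi\mu_j}$, $j=1,\dots,n$, as $k\to0^+$.
\item[(c)] We have
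$$\arg[\det S(0^+)]-\arg[\det S(+\infty)]=\pi\,(2\cN+\mu-n_{\rm M}-n_{\rm N}).$$
\end{itemize}}

\noindent{\it Proof:} Take $R$ and $\beta_j$ from Theorem 4.3, and let $R_j$ be the rows of $R$. By (4.4), each $R_j$ satisfies (3.5) for all $\beta<\beta_j$. By (3.2), it also does so for $\beta=-1/2$. Proposition 3.4 gives
$$R_j(0)\Lambda(x)R_j(0)^\dagger\le x^{-2\beta_j-1+o(1)}.$$
On the other hand, (3.4) and (4.6) give
$$\det\Lambda(x)\ge x^{-3n+2\sigma(0^+)+o(1)}=x^{-\sum_j(2\beta_j+1)+o(1)}.$$
The rows $R_j(0)$ are independent, so Proposition 3.5 yields (a) with $\mu_j:=1-\beta_j\le3/2$. Part (b) is the last assertion of Theorem 4.3. Finally, (4.6) says that $\mu=\sigma(0^+)$, which is (c). \qed

\noindent{\bf Theorem 7.3:} {\it Assume (1.2), (1.3), and (5.1). Suppose that $W_\infty>-\frac14I_n$ or, more generally, that $\cN$ is finite. Then the solutions to (1.1) and (1.3) at $k=0$ have a basis with growth $x^{1/2+\alpha_j+o(1)}$, where the $\alpha_j^2$ are the eigenvalues of $W_\infty+\frac14I_n$. The conclusions of Theorem 7.2 hold with
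\begin{equation}\mu_j=\tfrac32-|1+\alpha_j|.\tag{7.1}\end{equation}}

\noindent{\it Proof:} Proposition 5.2 allows us to apply Theorem 7.2. Proposition 5.1 identifies the exponents. \qed

\noindent{\bf Theorem 7.4:} {\it
\begin{itemize}
\item[(a)] Assume (1.2), (1.3), and (1.7). Then $\cN$ is finite and (1.4) holds, where $\mu$ is the number of independent solutions to (1.1) and (1.3) at $k=0$ that are $o(\sqrt x)$. As $k\to0^+$, exactly $\mu$ eigenvalues of $S(k)$ tend to $+1$, and the others tend to $-1$.
\item[(b)] Let $w\ge0$ be integrable, and suppose that $x\int_x^\infty w$ does not tend to zero. Then, for $V=wI_n$ and the Dirichlet condition, (1.4) does not hold with any $\mu\ge0$.
\end{itemize}}

\noindent{\it Proof:} For (a), apply Theorem 7.3 with $W_\infty=0$. Then $\alpha_j=\pm1/2$. By (7.1), $\mu_j=1$ for a solution of growth $x^{o(1)}$, and $\mu_j=0$ for a solution of growth $x^{1+o(1)}$.

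In (b) we have $\cN=n_{\rm M}=n_{\rm N}=0$ and $S(k)=-e^{2i\delta(k,+\infty)}I_n$. Here $\delta$ solves the phase equation
$$\delta'(k,x)=-k^{-1}w(x)\sin^2\big(kx+\delta(k,x)\big),\qquad\delta(k,0)=0.$$
The function $\delta(k,x)$ is nonincreasing in $x$, and it tends to zero uniformly in $x$ as $k\to+\infty$. If (1.4) held with $\mu\ge0$, then $\delta(k,+\infty)$ would tend to zero as $k\to0^+$. By monotonicity, $\delta(k,x)$ would do so uniformly in $x$. For small $k$ we would then have
$$|\delta(k,+\infty)|\ge\frac1{2k}\int_{1/k}^{2/k}dx\,w(x).$$
Hence $x\int_x^{2x}w\to0$. Summing over dyadic intervals gives $x\int_x^\infty w\to0$, a contradiction. \qed

We close by comparing these statements with the literature. A finite first moment implies (1.7). In that case the zero-energy solutions that are $o(\sqrt x)$ are exactly the bounded ones \cite[Section 6]{AW}. So Theorem 7.4(a) contains the theorem of Aktosun and Weder. It also covers tails of size $1/(x^2\log x)$, which have no first moment.

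In (7.1), write $\alpha_j=\pm\nu$ with $\nu>0$. The generic sign $+$ gives $\mu_j=\frac12-\nu$. For the tail $l(l+1)/x^2$ this is $-l$, the familiar shift of the phase by $-l\pi/2$. The sign $-$ increases $\mu_j$ by $2\min\{\nu,1\}$. So a zero-energy state counts as the fraction $\nu$ of a bound state when $\nu<1$, and as a full bound state otherwise. These are the weights found in \cite{JNW}. The bound $3n/2$ in Theorem 7.1 is attained for $\Phi=(1+x)^{-1/2}I_n$, that is, for $V=\frac34(1+x)^{-2}I_n$ with the condition $\psi'(0)=-\frac12\psi(0)$.

Finally, for $n=1$ the hypotheses of Theorem 7.2 ask only that $\cN$ and the left-hand side of (1.4) exist and be finite. For matrices the same statement is false by Theorem 6.1, which also shows that the inequality in Theorem 7.1 can be strict. We have not characterized, in terms of $V$, all the integrable potentials for which $S$ is regular at zero; condition (5.1), with $\cN$ finite, is proved only to be sufficient.

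\end{document}
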